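# OPTIMAL DUALITY AND QUANTUM ERASURE FOR NEUTRAL KAONS IN FINITE TIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much "which width" knowledge $\mathcal K$ and fringe visibility $\mathcal V$ can be extracted from entangled neutral kaons in a time $T$. Every event is counted, and the optimum is taken over all strangeness-conserving measurements on the meter kaon that use no external strangeness reference. The equality $\mathcal K^2+\mathcal V^2=1$ can be reached precisely up to a threshold in $\mathcal K$, given for $T\le 2.24\,\tau_S$ by a Jacobi elliptic function. The rest of the optimal boundary is reduced to quadratures. Error-free discrimination of $K_S$ from $K_L$ is possible in a finite time, and the least such time is $T_*\simeq 2.73\,\tau_S$. The same time suffices to move the meter state into a stable memory, after which the choice between marking and erasure can be delayed indefinitely. With CP violation, the Helstrom bound cannot be reached before $T_*$, while optimal unambiguous discrimination is possible at any later time.

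## I. Introduction

In a two-way interferometer, knowledge of the path is paid for with fringe contrast. Greenberger and Yasin [1] quantified this for a single particle. When the path is marked on a second system, a measurement on the marker gives a knowledge $\mathcal K$ and leaves sub-ensembles of mean visibility $\mathcal V$, with [2, 3]

$$\mathcal K^2+\mathcal V^2\le 1 .\tag{1}$$

The two ends of this arc are the marking and erasure operations of Scully and Drühl [4].

Bramon, Garbarino and Hiesmayr [5, 6] carried these ideas over to neutral kaons, with $K_S$ and $K_L$ as the two paths and strangeness oscillations as the fringes. They found equality in (1) for two measurements on the meter kaon, those of strangeness and of lifetime. Later work added passive measurements through decay modes [7], and CP violation and concurrence [8].

Two idealizations underlie that equality. The strangeness measurement is normalized to kaons that survive until the detector. The lifetime measurement is treated as exact, although the usual cut at $4.8\,\tau_S$ errs in about $0.8\%$ of the events [9]. One cannot simply invoke a better detector. Strong and electromagnetic forces conserve strangeness, so the Wigner–Araki–Yanase theorem [10, 11] prevents them from separating $K_S$ from $K_L$. Any "which width" knowledge has to be generated by the weak interaction, and this takes time.

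Our purpose is to replace the two-measurement equality by the exact trade-off for all strangeness-conserving measurements of given duration, with no meter event discarded. To our knowledge this problem has not been treated before. Sec. II defines the measurements. Sec. III.A solves a control problem for single kaons, and Sec. III.B derives the trade-off for pairs. Sec. IV applies it to the eraser and includes CP violation.

Three tools are borrowed. The analysis by charge sectors is standard for superselection rules [11, 12]. Our reduced equations of motion are equivalent to those of Khaneja, Luy and Glaser [13] for nuclear spins with cross-correlated relaxation; they maximized the transferred amplitude with no limit on time. The use of a memory is a variant of one-bit teleportation [14].

## II. Neutral kaons

Until Sec. IV we neglect CP violation, as in [5], so that $|K_{S,L}\rangle=(|K^0\rangle\pm|\bar K^0\rangle)/\sqrt2$. All times are proper times. With $\Delta m=m_L-m_S$, put

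$$\Gamma=\frac{\Gamma_S+\Gamma_L}{2},\quad \nu=\frac{\Gamma_S-\Gamma_L}{2},\quad \Omega=\sqrt{\Delta m^2+\nu^2},\quad k=\frac{\nu}{\Omega}.\tag{2}$$

In units of $\Gamma_S=1/\tau_S$, the measured values [15] give $\Delta m=0.474$, $\Gamma=0.501$, $\nu=0.499$ and $\Omega=0.688$. Note that $0<\Delta m<\Gamma$.

Let $X=|K^0\rangle\langle K^0|-|\bar K^0\rangle\langle\bar K^0|$ and $Z=|K_S\rangle\langle K_S|-|K_L\rangle\langle K_L|$, and let $Y$ be the third Pauli matrix. Any measurement on the meter is described by positive operators on its initial state,

$$E_j=w_j(1+x_jX+y_jY+z_jZ),\qquad \sum_jE_j=1 .\tag{3}$$

For the antisymmetric pair produced in $\phi$ decay, outcome $j$ has probability $w_j$ and leaves the object kaon with Bloch vector $-(x_j,y_j,z_j)$. Its strangeness then oscillates with amplitude $(x_j^2+y_j^2)^{1/2}e^{-\Gamma\tau}$. Referred to the production time, the knowledge and the visibility are

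$$\mathcal K=\sum_jw_j|z_j|,\qquad \mathcal V=\sum_jw_j\sqrt{x_j^2+y_j^2}.\tag{4}$$

Consider first the arrangement of [5], with a strangeness detector at time $T$. The two outcomes for surviving meters have $|z|=\tanh\nu T$ and $(x^2+y^2)^{1/2}=1/\cosh\nu T$. This is the equality found there. Neglecting semileptonic modes, earlier decays add the operators $(1-e^{-\Gamma_{S,L}T})|K_{S,L}\rangle\langle K_{S,L}|$. With these included,

$$\mathcal K=1-e^{-\Gamma_ST},\qquad \mathcal V=e^{-\Gamma T},\tag{5}$$

which lies strictly inside the circle (1) for all $0<T<\infty$.

We now allow a general apparatus. Let $S$ be the total strangeness on the meter side, and $S_A$ that of everything there except the freely flying kaon. A *scheme of duration $T$* is a finite sequence of instantaneous pulses and free flights, of total length at most $T$, followed by a readout. We assume the following.

1. The apparatus starts uncorrelated with the kaons, in a state of definite strangeness, which we count as $S_A=0$.
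2. The pulses are arbitrary unitaries commuting with $S$. The readout also commutes with $S$.
3. Strangeness changes only through the mixing and decay of the free kaon. The decay products carry no strangeness, and no new neutral kaon is made once the meter has decayed. Since $S$ is odd before the decay and even after it, this means that states of even $S$ contain no free kaon.

This class contains regenerators, absorbers, quantum memories and reversible storage of the kaon. Intermediate measurements and feedback are included by keeping their records in the apparatus. Continuous interactions are limits of schemes, and "attainable" will include such limits. What is excluded is a second source of coherence between different values of $S$, such as an auxiliary kaon beam, which would act as a reference frame [12].

## III. Quantitative complementarity

### A. Single kaons

Let a $K^0$ enter the apparatus. Denote by $s$ and $f$ the probabilities of $S>0$ and $S<0$ at time $\tau$, and write

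$$s=n\cos^2(\theta/2),\qquad f=n\sin^2(\theta/2).\tag{6}$$

Initially $n=1$ and $\theta=0$. Pulses change neither $s$ nor $f$.

During a flight $S_A$ is conserved, and it is even whenever a free kaon is present. If $|S_A|\ge2$, neither mixing nor decay can alter the sign of $S$. Hence only the component $|K^0\rangle|\alpha\rangle+|\bar K^0\rangle|\beta\rangle$ with $S_A=0$ changes $s$ and $f$, and its decay products have $S=0$. Up to a common phase, the apparatus vectors obey

$$\dot\alpha=-\tfrac12\Gamma\alpha+\tfrac12(i\Delta m-\nu)\beta,\qquad \dot\beta=-\tfrac12\Gamma\beta+\tfrac12(i\Delta m-\nu)\alpha .\tag{7}$$

Put $\|\alpha\|^2=\xi^2s$, $\|\beta\|^2=\zeta^2f$ and $\langle\alpha|\beta\rangle=u\,\xi\zeta\sqrt{sf}$, so that $\xi,\zeta\in[0,1]$ and $|u|\le1$. Then

$$\dot s=-\Gamma\xi^2s-\xi\zeta\sqrt{sf}\,(\nu\,\mathrm{Re}\,u+\Delta m\,\mathrm{Im}\,u),$$
$$\dot f=-\Gamma\zeta^2f-\xi\zeta\sqrt{sf}\,(\nu\,\mathrm{Re}\,u-\Delta m\,\mathrm{Im}\,u).$$

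It follows that $\dot n\ge-\Gamma_Sn$ and that, for $0<\theta<\pi$,

$$\dot\theta=\tfrac12\Gamma(\xi^2-\zeta^2)\sin\theta+\xi\zeta\,(\Delta m\,\mathrm{Im}\,u-\nu\cos\theta\,\mathrm{Re}\,u),\tag{8}$$

$$\dot n/n=-\Gamma\left[\xi^2\cos^2\tfrac\theta2+\zeta^2\sin^2\tfrac\theta2\right]-\nu\,\xi\zeta\sin\theta\,\mathrm{Re}\,u .\tag{9}$$

However elaborate the apparatus is, it enters only through the controls $\xi$, $\zeta$ and $u$.

*Phase shifts.* Suppose first that the pulses only shift the relative phase of $K^0$ and $\bar K^0$. Then $\xi=\zeta=|u|=1$, and

$$\dot\theta\le\omega(\theta)\equiv\sqrt{\Delta m^2+\nu^2\cos^2\theta}=\Omega\sqrt{1-k^2\sin^2\theta},$$

with equality for $u=(i\Delta m-\nu\cos\theta)/\omega$. A surviving kaon is in a pure state with $\langle X\rangle=\cos\theta$. Its width predictability $\mathcal P=|\langle Z\rangle|$ is therefore at most $\sin\theta$, and a last phase shift gives equality. Let $F$ be the elliptic integral of the first kind. For $\Omega\tau\le F(\pi/2,k)$, the largest predictability and its accompanying visibility are thus

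$$\mathcal P(\tau)=\mathrm{sn}(\Omega\tau,k),\qquad \mathcal V_0(\tau)=\mathrm{cn}(\Omega\tau,k).\tag{10}$$

For $\Delta m=0$ these reduce to the functions $\tanh\nu\tau$ and $1/\cosh\nu\tau$ of [5]. With the physical $\Delta m$, the mass difference also contributes, and $\mathcal P$ reaches 1 in a finite time.

*The largest angle.* For a general scheme, the right-hand side of (8) is greatest for the same $u$, with $\xi=1$ and $\zeta=\min\{1,\omega/(\Gamma\sin\theta)\}$. On $[0,\pi/2]$ this gives

$$\dot\theta\le v(\theta)\equiv\begin{cases}\omega(\theta), & \theta\le\theta_1,\\[4pt] \dfrac{\Gamma^2\sin^2\theta+\omega(\theta)^2}{2\Gamma\sin\theta}, & \theta\ge\theta_1,\end{cases}\qquad \sin\theta_1=\frac{\Omega}{\sqrt{\Gamma^2+\nu^2}}.\tag{11}$$

Define $t_*(\theta)=\int_0^\theta d\theta'/v(\theta')$. It equals $F(\theta,k)/\Omega$ for $\theta\le\theta_1$. For $\theta\ge\theta_1$, the substitution $x=\cos\theta$ gives

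$$t_*(\theta)=\frac{F(\theta_1,k)}{\Omega}+\frac{2\Gamma\,[\operatorname{artanh}(r\cos\theta_1)-\operatorname{artanh}(r\cos\theta)]}{r\,(\Gamma^2+\Delta m^2)},\qquad r^2=\frac{\Gamma_S\Gamma_L}{\Gamma^2+\Delta m^2}.\tag{12}$$

Inserting the measured parameters,

$$\sin\theta_1\simeq0.973,\qquad t_*(\theta_1)\simeq2.24\,\tau_S,\qquad T_*\equiv t_*(\pi/2)\simeq2.73\,\tau_S .$$

Let $\Theta(T)$ be the inverse function of $t_*$, with $\Theta=\pi/2$ for $T\ge T_*$. Integrate $dt_*(\theta)/d\tau\le1$ from the last instant at which $\theta=0$. One finds that every scheme of duration $T<T_*$ ends with

$$\theta\le\Theta(T),\qquad n\ge e^{-\Gamma_ST}.\tag{13}$$

*The smallest $n$ at a given angle.* We shall also need the sharp form of the second bound. For $P\ge0$, let $h(\theta,P)$ be the maximum of $P\dot\theta-\dot n/n$ over the controls. Set

$$b=\tfrac12(P\sin\theta+\cos\theta-1),\qquad g=\sqrt{\Delta m^2P^2+\nu^2(P\cos\theta-\sin\theta)^2}.$$

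Optimizing over $u$ in (8) and (9) leaves $\Gamma(1+b)\xi^2-\Gamma b\zeta^2+g\xi\zeta$. Since $1+b>0$, the maximum has $\xi=1$, and

$$h(\theta,P)=\begin{cases}\Gamma+g, & g\ge2\Gamma b,\\[2pt] \Gamma(1+b)+g^2/(4\Gamma b), & g<2\Gamma b.\end{cases}\tag{14}$$

This function is convex in $P$. It satisfies $h(\theta,0)\le\Gamma_S$ and $h\ge\Gamma+g\ge\Gamma+\Delta m\,P$. For $P>0$ the maximizing controls are unique and continuous, and they give $\dot\theta=\partial_Ph$.

Consequently, for every $E\ge E_0\equiv\Gamma+\Omega>\Gamma_S$, the equation $h(\theta,P)=E$ has a unique positive root $P_E(\theta)$, and $\partial_Ph>0$ there. In either case of (14), $P_E$ solves a quadratic equation.

Put $W_E(\theta)=\int_0^\theta P_E\,d\theta'$. Along any scheme, $d(W_E-\ln n)/d\tau\le E$ while $\theta>0$. At the last instant $\tau_0$ with $\theta=0$ we have $\ln n\ge-\Gamma_S\tau_0\ge-E\tau_0$. Thus, for $T<T_*$,

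$$n\ge\exp[W_E(\theta)-ET]\qquad\text{for all }E\ge E_0 .\tag{15}$$

The controls that maximize $h(\theta,P_E(\theta))$ give equality. At time $T$ they lead to the values $\theta_E$ and $n_E$ defined by

$$\int_0^{\theta_E}\frac{d\theta}{\partial_Ph(\theta,P_E(\theta))}=T,\qquad n_E=\exp[W_E(\theta_E)-ET].\tag{16}$$

The angle $\theta_E$ is continuous in $E$. As $E\to\infty$, $P_E$ diverges and $\partial_Ph$ increases to the asymptotic slope of $h$, which is $v(\theta)$. Hence $\theta_E\to\Theta(T)$.

*Realization.* All the optimal controls above have $\xi=|u|=1$. To implement them, give the apparatus one stable level of strangeness $-1$ into which a $\bar K^0$ can be absorbed reversibly. Before each flight of length $\epsilon$, a pulse acting on this level and on the free $\bar K^0$ sets $\zeta$ and $u$ to the values prescribed for the current $\theta$.

Then $\theta$ and $\ln n$ change by $\epsilon$ times (8) and (9), up to $o(\epsilon)$. This holds uniformly down to $\theta=0$. Indeed, there $\zeta=1$ and the prescribed $u$ tends to $(i\Delta m-\nu)/\Omega$, which is the phase that (7) itself gives to $\beta/\alpha$. Since $\dot\theta$ is a continuous positive function of $\theta$, the pulse sequences converge to the optimal trajectories as $\epsilon\to0$.

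### B. Entangled kaon pairs

Mixing schemes by a recorded coin toss shows that the attainable points $(\mathcal K,\mathcal V)$ form a convex set. Its outer boundary is therefore fixed by the supremum of $\mathcal K\sin\varphi+\mathcal V\cos\varphi$ for $0\le\varphi\le\pi/2$. Our main result is that, over all schemes of duration $T$,

$$\boxed{\;\sup\,(\mathcal K\sin\varphi+\mathcal V\cos\varphi)=\begin{cases}1, & \varphi\le\Theta(T),\\[2pt] 1-\displaystyle\inf_{E\ge E_0}n_E\,[1-\cos(\varphi-\theta_E)], & \varphi>\Theta(T).\end{cases}\;}\tag{17}$$

By (13), the infimum is at least $e^{-\Gamma_ST}[1-\cos(\varphi-\Theta)]>0$. It follows that

$$\text{a point with }\mathcal K^2+\mathcal V^2=1\text{ is attainable}\iff\mathcal K\le\sin\Theta(T),\tag{18}$$

where $\sin\Theta(T)=\mathrm{sn}(\Omega T,k)$ for $T\le t_*(\theta_1)$. Taking $\varphi=\pi/2$ gives the explicit bound

$$\mathcal K\le1-e^{-\Gamma_ST}\,[1-\sin\Theta(T)].\tag{19}$$

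Thus $\mathcal K=1$ is attainable if and only if $T\ge T_*$. At $T=0$, Eq. (19) gives $\mathcal K=0$, which is the Wigner–Araki–Yanase restriction. We first prove the upper bound in (17) and then construct schemes that reach it.

*Upper bound.* The first line follows from (1), so let $\varphi>\Theta(T)$. Let $(s_0,f_0)$ be the probabilities of $S>0$ and $S<0$ for an initial $K^0$. Let $(s_1,f_1)$ be those of $S<0$ and $S>0$, in this order, for an initial $\bar K^0$.

Eq. (7) is symmetric under $K^0\leftrightarrow\bar K^0$, so both pairs obey the equations of Sec. III.A. So do their averages $s=(s_0+s_1)/2$ and $f=(f_0+f_1)/2$, as one sees by taking direct sums of the corresponding vectors $\alpha$ and $\beta$. Define $n$ and $\theta$ from these averages.

The readout commutes with $S$, so each outcome can be refined by the sign $\sigma_j\in\{+1,0,-1\}$ of $S$. By the triangle inequality this lowers neither $\mathcal K$ nor $\mathcal V$. The diagonal elements of (3) in the strangeness basis give

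$$\sum_{\sigma_j=+1}w_j(1+x_j)=s_0,\qquad \sum_{\sigma_j=+1}w_j(1-x_j)=f_1,$$
$$\sum_{\sigma_j=-1}w_j(1+x_j)=f_0,\qquad \sum_{\sigma_j=-1}w_j(1-x_j)=s_1,$$

and therefore

$$\sum_{\sigma_j\ne0}w_j=n,\qquad \sum_j\sigma_jw_jx_j=n\cos\theta .\tag{20}$$

For a Bloch vector with a given component $x$, the quantity $|z|\sin\varphi+(x^2+y^2)^{1/2}\cos\varphi$ is at most

$$G(x)=\begin{cases}1, & |x|\le\cos\varphi,\\ \sqrt{1-x^2}\,\sin\varphi+|x|\cos\varphi, & |x|\ge\cos\varphi.\end{cases}$$

The function $G$ is even and concave. Use $G\le1$ for the outcomes with $\sigma_j=0$, and Jensen's inequality with (20) for the others. Since $\theta\le\Theta(T)<\varphi$, one obtains

$$\mathcal K\sin\varphi+\mathcal V\cos\varphi\le1-n+nG(\cos\theta)=1-n\,[1-\cos(\varphi-\theta)].\tag{21}$$

It remains to show that $n[1-\cos(\varphi-\theta)]$ is no smaller than the infimum in (17). There are three cases.

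(a) If $\theta_{E_0}\le\theta<\Theta(T)$, then $\theta=\theta_E$ for some $E\ge E_0$, and (15) gives $n\ge n_E$.

(b) If $\theta=\Theta(T)$, then (15) gives $n\ge n_E$ for every $E$, because $W_E$ is increasing. Now let $E\to\infty$, so that $\theta_E\to\theta$.

(c) If $\theta<\theta_{E_0}$, apply (15) with $E=E_0$. It suffices to check that $e^{W_{E_0}(\theta)}[1-\cos(\varphi-\theta)]$ does not increase with $\theta$. Its logarithmic derivative is $P_{E_0}-P$, where

$$P=\cot\frac{\varphi-\theta}{2}\ge\frac{1+\sin\theta}{\cos\theta}.$$

For this $P$ one has $P\ge1$ and $P\cos\theta-\sin\theta\ge1$. Hence $g\ge\Omega$ and $h(\theta,P)\ge E_0$, so that $P_{E_0}\le P$, as required.

*Optimal schemes.* Add to the apparatus a memory qubit without strangeness, and let the first pulse copy the strangeness value into it:

$$|K^0\rangle|0\rangle\to|K^0\rangle|0\rangle,\qquad |\bar K^0\rangle|0\rangle\to|\bar K^0\rangle|1\rangle .$$

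If the memory is in $|0\rangle$, apply one of the pulse sequences of Sec. III.A. If it is in $|1\rangle$, apply the mirror sequence, with $K^0$ and $\bar K^0$ interchanged. Both branches then end with the same $(s,f)$.

A last pulse, controlled by the memory, rotates the component of each branch with $S=+1$, $0$ or $-1$ onto a standard vector of that sector. A measurement of $S$ now leaves the initial meter state in the memory, acted on by one of

$$A_+=\mathrm{diag}(\sqrt s,\sqrt f),\qquad A_-=\mathrm{diag}(\sqrt f,\sqrt s),\qquad A_0=\sqrt{1-n}\;1 ,\tag{22}$$

where $|0\rangle,|1\rangle$ stand for $|K^0\rangle,|\bar K^0\rangle$.

Every measurement on the memory commutes with $S$. For $0<\theta\le\pi/2$ the matrices (22) are invertible. Any decomposition $A_\sigma^\dagger A_\sigma=\sum_jE_j$ into positive terms is then realized by measuring $(A_\sigma^\dagger)^{-1}E_jA_\sigma^{-1}$ on the memory.

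Put $\varphi'=\min\{\varphi,\theta\}$. Split $A_\pm^\dagger A_\pm=\frac n2(1\pm X\cos\theta)$ into two terms of weight $n/4$ with Bloch vectors

$$\left(\pm\cos\theta,\ \eta\sqrt{\cos^2\varphi'-\cos^2\theta},\ \eta\sin\varphi'\right),\qquad\eta=+1,-1 .$$

Split $A_0^\dagger A_0$ into two equal-weight terms with Bloch vectors $\eta(\cos\varphi,0,\sin\varphi)$. From (4),

$$(\mathcal K,\mathcal V)=n\,(\sin\varphi',\cos\varphi')+(1-n)\,(\sin\varphi,\cos\varphi).\tag{23}$$

If $\varphi\le\Theta(T)$, the fastest trajectory gives $\varphi'=\varphi$, and (23) lies on the unit circle. If $\varphi>\Theta(T)$, the trajectories (16) give $\mathcal K\sin\varphi+\mathcal V\cos\varphi=1-n_E[1-\cos(\varphi-\theta_E)]$. This completes the proof of (17).

## IV. Quantum eraser

The optimal scheme gives an eraser that works in three steps.

First, the strangeness of the meter is copied into the memory.

Second, the meter is driven to $\theta=\pi/2$. This takes the time $T_*$, and for any $T>T_*$ a finite pulse sequence does it exactly. Now $s=f$, so all three matrices (22) are proportional to the identity. Whether or not the meter has decayed, its entire initial state resides in the memory. No faster transfer to a memory without strangeness exists, since reading that memory would give $\mathcal K=1$, against (19).

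Third, at any later time, the experimenter decides how to read the memory. The basis $|0\rangle\pm|1\rangle$ gives $\mathcal K=1$. The basis $|0\rangle,|1\rangle$ gives $\mathcal V=1$ and restores the full single-kaon oscillations of the object.

By comparison, the arrangement (5) has only $\mathcal K\simeq0.93$ at $T_*$. If its choice is postponed to a time $T$, the recoverable visibility falls as $e^{-\Gamma T}$. The transfer here is also deterministic, unlike the kaon-to-kaon teleportation proposed by Shi [16].

Two simplifications are worth noting. With no pulses during the flight, (7) gives $\cos\theta=\cos(\Delta m\,\tau)/\cosh\nu\tau$, so the transfer is still exact at $\pi/(2\Delta m)\simeq3.31\,\tau_S$.

Moreover, most decay products need not be handled coherently. For a channel fed by only one of $K_S$ and $K_L$, the two mirror branches have equal amplitudes up to a known sign. Recording the channel and the time therefore applies $1$ or $\mathrm{diag}(1,-1)$ to the memory, which can be undone. Semileptonic decays are different, but their rate is only $1.2\times10^{-3}\,\Gamma_S$ [15]. Giving up these events lowers $\mathcal K$ and $\mathcal V$ by at most about $3\times10^{-3}$ for $T\le T_*$.

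Finally, we restore CP violation, keeping CPT. With a suitable phase convention,

$$|K_{S,L}\rangle\propto|K^0\rangle\pm\kappa|\bar K^0\rangle,\qquad\delta\equiv\langle K_S|K_L\rangle=\frac{1-\kappa^2}{1+\kappa^2}>0 .$$

For two such equiprobable states, the largest possible knowledge is $\sqrt{1-\delta^2}$ [17]. A measurement that never errs must be inconclusive with probability at least $\delta$ [18]. We show that no scheme reaches the first limit for $T<T_*$, and that the second is reached for every $T>T_*$.

The mixing terms in (7) acquire a factor $1/\kappa$ in $\dot\alpha$ and a factor $\kappa$ in $\dot\beta$. A rescaling removes both. Hence $(s_0,f_0/\kappa^2)$ and $(s_1,\kappa^2f_1)$ obey exactly the equations of Sec. III.A. For $T<T_*$, Eq. (13) gives $f_0<\kappa^2s_0$ and $\kappa^2f_1<s_1$, and so

$$f_0f_1<s_0s_1 .\tag{24}$$

Now write (3) with $Z=|K^0\rangle\langle\bar K^0|+|\bar K^0\rangle\langle K^0|$. The knowledge is

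$$\tfrac12\sum_j\left|\langle K_S|E_j|K_S\rangle-\langle K_L|E_j|K_L\rangle\right|=\sqrt{1-\delta^2}\,\sum_jw_j|z_j| .$$

It is maximal only if every $x_j$ vanishes. That would force $s_0=f_1$ and $s_1=f_0$, contradicting (24).

For $T>T_*$, run the scheme above until the rescaled angle equals $\pi/2$. Then $s_0=s_1=s$, $f_0=\kappa^2s$ and $f_1=s/\kappa^2$. With $D=\mathrm{diag}(\kappa^2,1)$, the three sectors give

$$A_+^\dagger A_+=\frac{s}{\kappa^2}D,\qquad A_-^\dagger A_-=sD,\qquad A_0^\dagger A_0=\left(1-s-\frac{s}{\kappa^2}\right)D+(1-\kappa^2)|K^0\rangle\langle K^0| .\tag{25}$$

The last bracket is the decay probability of the $\bar K^0$ branch and is thus nonnegative. Split $D=\frac12\sum_\pm|d_\pm\rangle\langle d_\pm|$, where $|d_\pm\rangle=\kappa|K^0\rangle\pm|\bar K^0\rangle$. Since $\langle d_+|K_L\rangle=\langle d_-|K_S\rangle=0$, these outcomes identify the meter without error. They leave the object exactly in $K_L$ or $K_S$, respectively.

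The remaining term in (25) is the inconclusive outcome. For either input its probability is $(1-\kappa^2)/(1+\kappa^2)=\delta$, the minimum allowed.

## V. Conclusions

We have obtained the exact finite-time form of quantitative duality for neutral kaons. For single kaons under optimal phase shifts, the hyperbolic functions of [5] become the elliptic functions (10). For entangled pairs, Eq. (17) gives the complete optimal boundary, with all events counted. Eq. (18) identifies the part of the duality circle that can be reached in a given time.

The time $T_*\simeq2.73\,\tau_S$, given in closed form by (12), depends only on $\Delta m$, $\Gamma_S$ and $\Gamma_L$. It is the least time for an exact "which width" measurement, and also for a lossless transfer of the meter state to a memory without strangeness. The two statements of Sec. IV on CP violation hold to all orders in $\delta$, whereas the full boundary (17) has been derived for $\delta=0$.

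The upper bounds hold for every apparatus that meets the three assumptions of Sec. II. The schemes that reach them require a coherent coupling between a kaon and a memory, which is far beyond present techniques. They show that the bounds cannot be improved, and are not offered as an experimental proposal.
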